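# The algebraic Morse inequalities from Pascal's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the weak and strong algebraic Morse inequalities of Demailly and Angelini for a difference $F-G$ of line bundles. It covers Angelini's general form, in which $F$ is only assumed ample off a closed subset. The restriction sequence and Pascal's rule give an inequality with no error term, valid for every line bundle, along one fixed flag of hyperplane sections. The Morse inequalities are its leading term. The proof works on singular varieties and in every characteristic.

## 1. Statement and background

Let $X$ be a projective variety of dimension $n$ over an algebraically closed field. We write line bundles additively and put $\dim\emptyset=-1$. For a closed subscheme $Y\subseteq X$ and a line bundle $M$ on $X$, set
$$\chi_q(Y,M)=\sum_{p=0}^{q}(-1)^{q-p}\,h^p(Y,M|_Y),$$
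so that $\chi_{-1}=0$ and $h^q=\chi_q+\chi_{q-1}$. Given line bundles $F$ and $G$, set
$$c_i=c_i(F,G)=\frac{F^{n-i}\cdot G^i}{(n-i)!\,i!}.$$

**Theorem.** *Let $F,G,N$ be line bundles on $X$ with $G$ ample, and let $V\subseteq X$ be closed. Suppose there are an ample vector bundle $E$ and a map $E\to F$ that is surjective outside $V$. Then for $0\le q\le n$, as $k\to\infty$,*
$$\chi_q\bigl(X,N+k(F-G)\bigr)\le k^n\sum_{i=0}^q(-1)^{q-i}c_i+O(k^{n-1})\qquad\text{if } q\ge\dim V, \tag{S}$$
$$h^q\bigl(X,N+k(F-G)\bigr)\le c_q\,k^n+O(k^{n-1})\qquad\text{if } q\ge \dim V+1. \tag{W}$$

This contains both theorems of Angelini [An], where $X$ is smooth over $\mathbb C$, $N=0$, and the error is $o(k^n)$. His Theorem A is the case where $F$ is ample: take $E=F$ and $V=\emptyset$. His Theorem B asserts (S) and (W) for $q\ge\dim V+1$, given a surjection $E\to\mathcal I_V\otimes F$. Such a surjection gives a map $E\to F$ that is surjective outside $V$.

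### Previous proofs

For $q=1$ and $F,G$ ample, there is a short algebraic argument of Catanese and Lazarsfeld (see [De2, §12]). For general $q$, the proofs I know of are the following.

* **Demailly** [De2, §12] treats nef $F,G$ on a compact Kähler manifold, using his analytic Morse inequalities [De1]. Trapani [Tr, Theorem 3.1] extends this method to allow a non-nef locus.
* **Angelini** [An] proves a two-parameter asymptotic estimate for $kF-jaG$ by induction on dimension. At each stage he filters a thickened divisor $jD$ and sums the lower-dimensional estimates, together with their error terms. A further divisor deals with the residue of $k$ modulo $a$. His vanishing lemma uses the theorems of Kodaira and Bertini.
* **Lazarsfeld** [BGJKM, Appendix A] proves the weak inequalities for nef divisors on projective schemes over any field. He uses Küronya's Mayer–Vietoris resolution [Kü1, §4], which is built from the intersections of $k$ divisors in general position.
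* **Cadorel** [Ca, §3.4] derives the strong inequalities for nef $F,G$ from more general Morse inequalities for stratified varieties, valid over any field. Their proof is an induction involving truncated Chern classes, modifications and cyclic covers.

### What is new

The contribution is the proof. Like Angelini, we use the restriction sequence and the subadditivity of $\chi_q$. The simplification is to do the induction before using any vanishing theorem or taking any asymptotics. It then reduces to Pascal's rule (Lemma 1), and the theorem follows by one substitution.

No error term passes through an induction or is summed over a growing range, so there is no uniformity to establish. Only $n+1$ subschemes of $X$ occur, and they do not depend on $k$. We need no thickened divisors, resolutions, families of divisors, covers or Kodaira vanishing. Sections 2.1 and 2.2 prove Theorem A completely. Theorem B needs one more paragraph, Section 2.3.

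The proof also gives the error $O(k^{n-1})$ and the additional case $q=\dim V$ of (S). For complex projective manifolds, this range of $q$ corresponds under Serre duality to the range in Trapani's analytic theorem.

The individual devices are classical. Iterated hyperplane sections are used to compute Euler characteristics in [Kl] and to bound cohomology in, for example, [Br]. The binomial coefficients of Lemma 1 also count the terms of Küronya's resolution. Lemma 2 is a vanishing statement of a known kind (compare [An] and [Kü2, Theorem C]), which we prove directly by the standard Rees algebra argument.

### Facts used

We use Serre's vanishing theorem, the vanishing of the cohomology of a sheaf above the dimension of its support, and the following two textbook facts.

**(RR)** If $Y$ is a projective scheme of dimension $d$ and $B,F$ are line bundles on it, then
$$\chi(Y,B+kF)=(F^d\cdot Y)\,\frac{k^d}{d!}+O(k^{d-1}).$$
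See [Kl, Chapter I].

**(Proj)** Let $Y$ be noetherian, and let $\mathcal A=\bigoplus_{k\ge0}\mathcal A_k$ be a graded quotient algebra of $\operatorname{Sym}E$ for a vector bundle $E$ on $Y$. Let $\pi:\operatorname{Proj}\mathcal A\to Y$ be the projection. Then for $k\gg0$ we have $\pi_*\mathcal O(k)=\mathcal A_k$ and $R^s\pi_*\mathcal O(k)=0$ for all $s>0$. This is Serre's theorem [EGA III, 2.2.1 and 2.3.1]. It is not needed when $F$ is ample.

## 2. The proof

### 2.1. An inequality without error term

**Lemma 1.** *Let $H$ be a line bundle on $X$. Let*
$$X=X_0\supset X_1\supset\dots\supset X_{n+1}=\emptyset$$
*be closed subschemes such that each $X_{i+1}$ is an effective Cartier divisor on $X_i$ with line bundle $H|_{X_i}$. Then for every line bundle $M$ on $X$, every $j\ge0$ and every $0\le q\le n$,*
$$\chi_q(X,M-jH)\le\sum_{i=0}^q\binom ji\,\chi_{q-i}(X_i,M). \tag{1}$$

*Proof.* Put $u_i(M)=\chi_{q-i}(X_i,M)$, so that $u_{q+1}=0$. For $0\le i\le q$, take the long exact cohomology sequence of
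$$0\to (M-H)|_{X_i}\to M|_{X_i}\to M|_{X_{i+1}}\to0$$
and stop at the map $\alpha:H^{q-i}(X_i,M-H)\to H^{q-i}(X_i,M)$. Counting dimensions gives
$$u_i(M)+u_{i+1}(M)-u_i(M-H)=\dim\operatorname{coker}\alpha\ \ge 0 .$$

Now induct on $j$, the case $j=0$ being trivial. Applying (1) to $M-H$, and then using the last inequality and Pascal's rule, we get
$$
\begin{aligned}
u_0\bigl(M-(j+1)H\bigr)&\le\sum_{i=0}^q\binom ji\,u_i(M-H)\\
&\le\sum_{i=0}^q\binom ji\bigl(u_i(M)+u_{i+1}(M)\bigr)
=\sum_{i=0}^q\binom{j+1}{i}u_i(M).\qquad\square
\end{aligned}
$$

### 2.2. Proof of the Theorem

Fix $a\ge1$ such that $H=aG$ is very ample. Define $X_{i+1}$ by cutting $X_i$ with a member of $|H|$ that avoids the finitely many associated points of $X_i$ and generic points of $V\cap X_i$. This gives a flag as in Lemma 1 with $\dim X_i=n-i$. Moreover, $V\cap X_i$ is either empty or of dimension at most $\dim V-i$.

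Let $q\ge\dim V$. Write $k=aj+r$ with $0\le r<a$, and put
$$M=(N-rG)+kF,\qquad\text{so that}\qquad N+k(F-G)=M-jH .$$
For $k\gg0$ we have
$$H^p(X_i,M)=0\qquad\text{for } 0\le i\le q \text{ and } p>q-i. \tag{2}$$
If $F$ is ample, this is Serre's vanishing theorem, applied to the finitely many pairs $(X_i,\,N-rG)$. In general it is Lemma 2 below, applied to the same pairs: the bundle $E|_{X_i}$ is ample, and $\max(0,\dim (V\cap X_i))\le q-i$.

By (2), $\chi_{q-i}(X_i,M)=(-1)^{q-i}\chi(X_i,M)$. Hence (1) reads
$$\chi_q\bigl(X,N+k(F-G)\bigr)\le\sum_{i=0}^q(-1)^{q-i}\binom ji\,\chi(X_i,M).$$
Since $j=k/a+O(1)$ and $F^{n-i}\cdot X_i=a^i\,F^{n-i}\cdot G^i$, formula (RR) gives
$$\binom ji\,\chi(X_i,M)=\frac{(k/a)^i}{i!}\cdot\frac{a^i\,(F^{n-i}\cdot G^i)\,k^{n-i}}{(n-i)!}+O(k^{n-1})=c_i\,k^n+O(k^{n-1}).$$
This proves (S).

For $q=0$, (W) is the same inequality as (S). If $q\ge1$ and $q\ge\dim V+1$, adding (S) for $q$ and for $q-1$ gives (W). $\square$

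### 2.3. The vanishing (2) when $F$ is not ample

**Lemma 2.** *Let $B,F$ be line bundles and $E$ an ample vector bundle on a projective scheme $Y$. Let $E\to F$ be surjective outside a closed set $W$. Then $H^p(Y,B+kF)=0$ for $p>\max(0,\dim W)$ and $k\gg0$.*

*Proof.* Let $\mathcal A_k$ be the image of $\operatorname{Sym}^kE\to F^{\otimes k}$. Then $Z=\operatorname{Proj}\bigoplus_k\mathcal A_k$ is a closed subscheme of $\mathbb P(E)=\operatorname{Proj}\operatorname{Sym}E$. So $\mathcal O_Z(1)$ is ample, by the definition of an ample vector bundle. Let $\pi:Z\to Y$ be the projection. By (Proj), the projection formula and Serre vanishing on $Z$,
$$H^p(Y,B\otimes\mathcal A_k)=H^p\bigl(Z,\pi^*B\otimes\mathcal O_Z(k)\bigr)=0\qquad(p>0,\ k\gg0).$$
The quotient of $B\otimes F^{\otimes k}$ by $B\otimes\mathcal A_k$ is supported on $W$, so it has no cohomology in degrees above $\dim W$. The long exact sequence gives the claim. $\square$

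The proof of the Theorem is now complete.

## 3. Two complements

**Nef bundles.** Suppose $F$ and $G$ are only nef. Then (S) and (W) hold for all $0\le q\le n$ with error $o(k^n)$, which is Demailly's formulation. This follows by the usual perturbation [De2, §12].

Fix an ample line bundle $A$ and an integer $b\ge1$. The bundles $bF+A$ and $bG+A$ are ample. For $k=bl+r$ with $0\le r<b$, we have
$$N+k(F-G)=\bigl(N+r(F-G)\bigr)+l\bigl((bF+A)-(bG+A)\bigr).$$
The Theorem, applied for each of the $b$ values of $r$, gives
$$\limsup_{k\to\infty}\frac{\chi_q\bigl(X,N+k(F-G)\bigr)}{k^n}\le\sum_{i=0}^q(-1)^{q-i}\,c_i\!\left(F+\tfrac1bA,\;G+\tfrac1bA\right).$$
Letting $b\to\infty$ gives the strong inequalities. Adding consecutive ones gives the weak inequalities.

**Both ranges of $q$ are sharp.** Let $X$ be the blow-up of $\mathbb P^2$ at a point, with line class $\ell$ and exceptional curve $e$. Take
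$$F=4\ell+4e,\qquad G=2\ell-e,\qquad E=4\ell-e,\qquad V=e,\qquad N=0.$$
Then $G$ and $E$ are ample, and the divisor $5e$ defines a map $E\to F$ that is surjective outside $V$. Here $c_0=0$ and $c_1=12$.

For $L=F-G=2\ell+5e$, we have
$$h^0(X,kL)=h^0(\mathbb P^2,\mathcal O(2k))=2k^2+O(k),\qquad \chi(X,kL)=-\tfrac{21}{2}k^2+O(k).$$
Hence $h^1(X,kL)\ge h^0(X,kL)-\chi(X,kL)=\tfrac{25}{2}k^2+O(k)$. So (S) fails for $q=0=\dim V-1$, and (W) fails for $q=1=\dim V$.
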